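\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{abelstheorem}{Abel's theorem}
\newtheorem*{modulitheorem}{Moduli theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\supp}{supp}
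\DeclareMathOperator{\PD}{PD}

\begin{document}

\title[The moduli theorem for Abel gerbes]
{A short proof of the moduli theorem\\ for Abel gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupont and Kamber proved that the cycles in a closed oriented Riemannian
manifold, taken up to linear equivalence, correspond bijectively to the gerbes
with harmonic curvature. We give a short proof of this result, including the
construction of the Abel gerbe and Abel's theorem. The latter follows by moving
cycles off a single simplex. Jacobi inversion follows because a self-map of a
torus which is homotopic to the identity is onto. The argument also produces one
compact family of boundaries which meets every linear equivalence class of
boundaries, for all Riemannian metrics at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hitchin \cite{Hi} and Chatterjee \cite{Ch} found that linear equivalence of
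divisors has a Riemannian counterpart in which gerbes take the place of line
bundles. Dupont and Kamber \cite{DK} developed this for cycles of every
dimension. Our purpose is to give a simpler proof of their main result.

Throughout, $X$ is a closed connected oriented Riemannian manifold of dimension
$n\geq2$, and $0\leq d\leq n-1$. An integral simplicial $d$--cycle $Z$ has an
\emph{Abel gerbe} $\Lambda_Z$ in the smooth Deligne cohomology
$H_\D^{n-d}(X,\Z)$, and cycles with the same Abel gerbe are called
\emph{linearly equivalent}. In Section~\ref{sec:gerbe} we construct $\Lambda_Z$
and characterize it by its curvature and its holonomy away from $Z$.
Section~\ref{sec:abel} deduces the following criterion.

\begin{abelstheorem}
The Abel gerbe of a boundary $\partial\Gamma$ vanishes exactly when every
harmonic $(d+1)$--form with integral periods has an integer integral over
$\Gamma$.
\end{abelstheorem}

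Let $\M_d(X)$ and $\M_d^\circ(X)$ be the groups of $d$--cycles and of
$d$--boundaries modulo linear equivalence, and let $\Har_\D^{n-d}(X,\Z)$ be the
group of Deligne classes with harmonic curvature. In Section~\ref{sec:moduli} we
recall the Picard and Jacobi tori and prove the main result,
\cite[Theorem 6.14]{DK}.

\begin{modulitheorem}
The following homomorphisms are bijective:
\begin{enumerate}
\item the Picard map $\overline\alpha\colon\M_d^\circ(X)\to\Pic^{n-d-1}(X)$;
\item the Abel--Jacobi map $\overline J\colon\M_d^\circ(X)\to\Jac^{d+1}(X)$;
\item the map $\overline\Lambda\colon\M_d(X)\to\Har_\D^{n-d}(X,\Z)$ induced by
$Z\mapsto\Lambda_Z$.
\end{enumerate}
Consequently:
\begin{enumerate}
\item[(4)] each class in $\Har_\D^{n-d}(X,\Z)$ is the Abel gerbe of a cycle, and
it determines that cycle up to linear equivalence.
\end{enumerate}
\end{modulitheorem}

The only earlier proof known to us is the one in \cite{DK}. It obtains
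injectivity from the integration theory of simplicial differential forms. For
surjectivity it deforms suitably chosen simplices, finds a point with nonzero
Jacobian by an induction on the rows of a determinant, applies the inverse
function theorem, and concludes because an open subgroup of a torus is the whole
torus.

We replace both arguments. For injectivity, one general position lemma shows that
$\Lambda_Z$ is well defined, shows that it is additive, and computes it on
boundaries. For surjectivity, we shrink whole \emph{cycles} instead of individual
simplices. Their boundaries then run through closed loops, and the sum of these
loops maps onto the Jacobi torus with degree one. No derivative has to be
computed. Section~\ref{sec:surface} shows this idea on a surface, and
Section~\ref{sec:review} states the standard facts which we use. No result of
\cite{DK} enters the proof.

Several ingredients come from earlier work. The formula of
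Theorem~\ref{thm:formula} is in \cite[Theorem 5.4]{DK} and, for Hodge sparks, in
Harvey--Lawson--Zweck \cite[\S12]{HLZ}. The spark approach relies on identifying
classes of currents with differential characters, which we do not need. Cutting
off the potential of $Z$, reducing to one simplex and shrinking simplices are all
devices used in \cite{DK}. Integrals of the potential over cycles disjoint from
$Z$ occur in the height pairing of Caib\u{a}r--Clemens \cite{CC}. Our loops are
the familiar sweepouts behind Almgren's isomorphism between the fundamental group
of the space of $d$--cycles and $H_{d+1}(X,\Z)$ \cite{Al}. Brouwer-type arguments
for products of arcs are known from the theory of arcwise connected subgroups
\cite{Ya,Go}, and the effect of an Abel--Jacobi map on fundamental groups has
been studied for vanishing cycles by Fu \cite{Fu}.

\section{Jacobi inversion on a Riemann surface}
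\label{sec:surface}

Let $X$ be a compact Riemann surface of genus $g$. Take smooth loops
$y_1,\dots,y_{2g}\colon\R/\Z\to X$, based at a point $p$, which form a basis of
$H_1(X,\Z)$. The periods of the dual harmonic $1$--forms identify the Jacobian
with $\R^{2g}/\Z^{2g}$. Now send $t\in\R^{2g}/\Z^{2g}$ to the Abel--Jacobi image
of the divisor
\[
  \sum_{i=1}^{2g}\bigl(y_i(t_i)-p\bigr).
\]
When $t_i$ goes once around its circle, the vector of integrals increases by the
$i$-th standard basis vector. So this self-map of the torus has degree one and is
onto.

The argument uses $2g$ points where the classical theorem uses $g$, but it does
not involve the complex structure. To extend it to higher dimensions, we only
need a substitute for the initial arcs of the loops $y_i$.

\section{Review of gerbes, chains and currents}
\label{sec:review}

We put $\ell=n-d-1$ and $\eps=(-1)^{n-d}$. The space of harmonic $j$--forms is
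$\Har^j(X)$, and $\Har^j(X,\Z)$ is the lattice of those with integral periods.

\subsection{Gerbes and their holonomy}

Holonomy identifies $H_\D^{\ell+1}(X,\Z)$, the group of classes of
$\ell$--gerbes with connection, with the group of Cheeger--Simons characters; see
\cite[\S\S5--7]{HL}. We work with the latter description. Thus a \emph{gerbe} is
a homomorphism $h$ from the smooth singular integral $\ell$--cycles to $\R/\Z$
for which there is a form $\curv h\in\Omega^{\ell+1}(X)$ with
\[
  h(\partial b)\equiv\int_b\curv h \mod\Z
\]
for all smooth $(\ell+1)$--chains $b$. We regard forms as real cochains by
integration and write $\dd$ also for the coboundary. If a real $\ell$--cochain
$f$ satisfies $\dd f=\eta-u$, with $\eta$ a form and $u$ an integral cocycle,
then $f\bmod\Z$ is a gerbe $h$ with curvature $\eta$ and \emph{characteristic
class} $c(h)=[u]$. In particular an $\ell$--form $a$ gives a gerbe $\iota(a)$
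with curvature $\dd a$.

By \cite[Theorem 1.1]{CS}, the kernel of $c$ is the image of $\iota$, and the
kernel of $\iota$ consists of the closed forms with integral periods. If
$\iota(a)$ has harmonic curvature, then $\dd a$ is both exact and harmonic, hence
zero, and we may replace $a$ by its harmonic part. With
$\Pic^\ell(X)=\Har^\ell(X)/\Har^\ell(X,\Z)$, we therefore have the exact sequence
(cf.\ \cite[Lemma 3.3]{GM})
\begin{equation}\label{eq:exact}
  0\longrightarrow\Pic^\ell(X)\xrightarrow{\ \iota\ }\Har_\D^{\ell+1}(X,\Z)
  \xrightarrow{\ c\ }H^{\ell+1}(X,\Z).
\end{equation}

\subsection{Chains and duality}

Fix a smooth triangulation $K$ of $X$. Let $C_*(X)$ be the direct limit of the
integral chain complexes of the linear subdivisions of $K$, with cycles $Z_*(X)$
and boundaries $B_*(X)$. Its homology is $H_*(X,\Z)$. Any finite set of affine
simplices, each contained in a simplex of $K$, consists of subcomplexes of one
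subdivision \cite[Chapter 2]{RS}. So an integral combination of oriented affine
simplices of this kind belongs to $C_*(X)$. We write $|\Gamma|$ for the support
of a chain $\Gamma$. (Everything below holds verbatim for any larger directed
family of smooth triangulations.)

We use Poincar\'e duality in three forms; see \cite[\S3.3]{Ha}.
\begin{enumerate}
\item[(D1)] For $N\subseteq X$ open there is an isomorphism
$\PD\colon H_d(N,\Z)\to H_c^{\ell+1}(N,\Z)$, compatible with inclusions of open
sets. We fix its sign so that a closed compactly supported form $\omega$
represents the real image of $\PD[Z]$ if and only if
$\int_N\omega\wedge\psi=\int_Z\psi$ for all closed $\psi\in\Omega^d(N)$.
\item[(D2)] If $A$ is a subcomplex of a subdivision of $K$, then
$H_\ell(X,X-A;\Z)\cong H^{d+1}(A,\Z)$.
\item[(D3)] The pairing $\int_Xa\wedge\theta$ between $\Har^\ell(X,\Z)$ and
$\Har^{d+1}(X,\Z)$ is unimodular.
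\end{enumerate}

\subsection{Currents}

A form $a$ defines the current $\psi\mapsto\int_Xa\wedge\psi$, and a chain
$\Gamma$ defines the current $\delta_\Gamma(\psi)=\int_\Gamma\psi$. For
$\Gamma\in C_{d+1}(X)$, Stokes' theorem reads
$\dd\delta_\Gamma=\eps\,\delta_{\partial\Gamma}$. Let $H$ be the harmonic
projection, $G$ the Green operator, and $P=\dd^*G$. By Hodge theory
\cite[Chapter V]{dR}, every current $T$ satisfies
\begin{equation}\label{eq:hodge}
  T=HT+\dd PT+P\dd T,
\end{equation}
and $PT$ is smooth wherever $T$ is smooth. For $Z\in Z_d(X)$ and
$\Gamma\in C_{d+1}(X)$ we set
\[
  \eta_Z=H\delta_Z,\qquad F_Z=-P\delta_Z,\qquad\alpha_\Gamma=H\delta_\Gamma .
\]
These are additive in $Z$ and $\Gamma$, and the \emph{potential} $F_Z$ is smooth
on $X-|Z|$. Taking $T=\delta_Z$ and $T=\delta_\Gamma$ in \eqref{eq:hodge} gives
\begin{align}
  \dd F_Z&=\eta_Z-\delta_Z,\label{eq:poisson}\\
  \eps F_{\partial\Gamma}&=\alpha_\Gamma-\delta_\Gamma+\dd P\delta_\Gamma .
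  \label{eq:boundary}
\end{align}
Finally, $\eta_{\partial\Gamma}=0$, and by the definition of the harmonic
projection
\begin{equation}\label{eq:periods}
  \int_X\alpha_\Gamma\wedge\theta=\int_\Gamma\theta
  \qquad\text{for }\theta\in\Har^{d+1}(X).
\end{equation}

\section{The Abel gerbe of a cycle}
\label{sec:gerbe}

\begin{lemma}\label{lem:move}
Let $A$ be a subcomplex of a subdivision of $K$ with $H^{d+1}(A,\Z)=0$. Two
gerbes with the same curvature which agree on the $\ell$--cycles in $X-A$ are
equal.
\end{lemma}

\begin{proof}
Their difference vanishes on boundaries and on cycles in $X-A$. By (D2), the map
$H_\ell(X-A,\Z)\to H_\ell(X,\Z)$ is onto, so these generate all $\ell$--cycles.
\end{proof}

\begin{theorem}\label{thm:gerbe}
For each $Z\in Z_d(X)$ there is exactly one gerbe $\Lambda_Z$ with curvature
$\eta_Z$ such that
\begin{equation}\label{eq:hol}
  \Lambda_Z(z)\equiv\int_zF_Z\mod\Z
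  \qquad\text{for all $\ell$--cycles $z$ in $X-|Z|$.}
\end{equation}
It depends additively on $Z$, and $c(\Lambda_Z)=\PD[Z]$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:move} applies to every subcomplex of dimension at most $d$. With
$A=|Z|$ it gives uniqueness, and with $A=|Z|\cup|Z'|$ it gives
$\Lambda_{Z+Z'}=\Lambda_Z+\Lambda_{Z'}$. It remains to construct $\Lambda_Z$ with
the stated characteristic class.

Let $N$ be an open regular neighborhood of $|Z|$, so that $X-N$ is a deformation
retract of $X-|Z|$. Choose $\rho\in C_c^\infty(N)$ equal to $1$ near $|Z|$. Then
$\tau=(1-\rho)F_Z$ is a smooth form on $X$, and by \eqref{eq:poisson}
\[
  \omega:=\eta_Z-\dd\tau=\delta_Z+\dd(\rho F_Z).
\]
The first expression shows that $\omega$ is smooth and closed. The second shows
that it is supported in $\supp\rho$ and that, by (D1), it represents the real
image of $\PD[Z]\in H_c^{\ell+1}(N,\Z)$. By excision, $H_c^*(N)$ is the direct
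limit of the groups $H^*(X,X-C)$ over compact sets $C\subseteq N$. Hence, for
some such $C\supseteq\supp\rho$, we can write
\[
  \omega=u+\dd v,
\]
where $u$ is an integral cocycle on $X$ representing $\PD[Z]$, $v$ is a real
cochain on $X$, and both vanish on chains in $X-C$. Now
$\dd(\tau+v)=\eta_Z-u$. So $\Lambda_Z=(\tau+v)\bmod\Z$ is a gerbe with curvature
$\eta_Z$ and characteristic class $\PD[Z]$.

Formula \eqref{eq:hol} holds for cycles in $X-C$, where $\tau=F_Z$ and $v=0$. It
also holds for boundaries of chains in $X-|Z|$, where $\dd F_Z=\eta_Z$. Since
$X-N\subseteq X-C\subseteq X-|Z|$, the choice of $N$ shows that these two kinds
of cycles generate all $\ell$--cycles in $X-|Z|$.
\end{proof}

\begin{definition}
The class $\Lambda_Z\in\Har_\D^{n-d}(X,\Z)$ is the \emph{Abel gerbe} of $Z$. Two
cycles are \emph{linearly equivalent} if their Abel gerbes coincide.
\end{definition}

\begin{remark}
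This is the class considered in \cite[\S4]{DK}. The current $F_Z$ is the coexact
solution of \eqref{eq:poisson} used there, and the simplicial form defining the
gerbe there is built to have curvature $\eta_Z$ and to restrict to $F_Z$ over
$X-|Z|$. By uniqueness, its holonomy is our $\Lambda_Z$. The sign $\eps$, which
is suppressed in \cite{DK}, has no effect on the statements in the Introduction.
\end{remark}

\section{Boundaries and Abel's theorem}
\label{sec:abel}

\begin{theorem}\label{thm:formula}
For every $\Gamma\in C_{d+1}(X)$ we have
$\Lambda_{\partial\Gamma}=\eps\,\iota(\alpha_\Gamma)$.
\end{theorem}

\begin{proof}
Both sides are additive, so we may assume that $\Gamma$ is one simplex. Both have
curvature zero. On $X-|\Gamma|$, equation \eqref{eq:boundary} says that
$F_{\partial\Gamma}$ and $\eps\alpha_\Gamma$ differ by the differential of a
smooth form. By \eqref{eq:hol}, the two gerbes therefore agree on cycles in
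$X-|\Gamma|$. As $|\Gamma|$ is contractible, Lemma~\ref{lem:move} applies.
\end{proof}

\begin{corollary}[Abel's theorem]
We have $\Lambda_{\partial\Gamma}=0$ if and only if $\int_\Gamma\theta\in\Z$ for
all $\theta\in\Har^{d+1}(X,\Z)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:formula} and \eqref{eq:exact}, the first condition means that
$\alpha_\Gamma\in\Har^\ell(X,\Z)$. By \eqref{eq:periods} and (D3), so does the
second.
\end{proof}

\section{The moduli spaces}
\label{sec:moduli}

\subsection{The Picard map and the Abel--Jacobi map}

Let $\M_d(X)$ and $\M_d^\circ(X)$ be the quotients of $Z_d(X)$ and $B_d(X)$ by
linear equivalence. The map $\overline\Lambda$ induced by $Z\mapsto\Lambda_Z$ is
injective by definition. By Theorem~\ref{thm:formula} and \eqref{eq:exact}, the
gerbe $\Lambda_{\partial\Gamma}$ and the class $[\alpha_\Gamma]\in\Pic^\ell(X)$
determine each other. So the \emph{Picard map}
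\[
  \overline\alpha\colon\M_d^\circ(X)\to\Pic^\ell(X),\qquad
  \partial\Gamma\mapsto[\alpha_\Gamma],
\]
is well defined and injective.

The \emph{Jacobi torus} is $\Jac^{d+1}(X)=\Hom(\Har^{d+1}(X,\Z),\R/\Z)$. By (D3),
the wedge pairing induces an isomorphism
$\overline\varphi\colon\Pic^\ell(X)\to\Jac^{d+1}(X)$. The \emph{Abel--Jacobi map}
is $\overline J=\overline\varphi\circ\overline\alpha$. It is injective, and
\eqref{eq:periods} gives
\[
  \overline J(\partial\Gamma)(\theta)=\int_\Gamma\theta\mod\Z .
\]

\subsection{Loops of boundaries}

Choose $(d+1)$--cycles $Y_1,\dots,Y_k$ of $K$ which form a basis of
$H_{d+1}(X,\Z)$ modulo torsion. For $0<s\leq1$, let $Y_i(s)\in C_{d+1}(X)$ be the
chain obtained by shrinking each simplex of $Y_i$ by the factor $s$ towards a
fixed one of its vertices, keeping orientations and coefficients. Put $Y_i(0)=0$.
Since $Y_i(1)=Y_i$ is a cycle, the family $\partial Y_i(s)$ begins and ends at
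zero. We define
\[
  Z(t)=\sum_{i=1}^k\partial Y_i(t_i)\in B_d(X),\qquad t\in[0,1]^k .
\]

\begin{proposition}[Inversion]\label{prop:inversion}
Every point of $\Jac^{d+1}(X)$ equals $\overline J(Z(t))$ for some $t\in[0,1]^k$.
\end{proposition}

\begin{proof}
For $k=0$ the torus is a point, so let $k\geq1$. Let $\theta_1,\dots,\theta_k$ be
the basis of $\Har^{d+1}(X,\Z)$ with $\int_{Y_i}\theta_j=\delta_{ij}$. It
identifies $\Jac^{d+1}(X)$ with $\R^k/\Z^k$. Put
\[
  \gamma_i(s)=\Bigl(\int_{Y_i(s)}\theta_1,\ \dots,\ \int_{Y_i(s)}\theta_k\Bigr).
\]
Each entry is a finite sum of integrals of bounded functions over homothetic
copies, of ratio $s$, of the standard simplex. Hence $\gamma_i$ is a continuous
path in $\R^k$, and it runs from $0$ to the standard basis vector $e_i$. For
$0\leq r\leq1$ consider
\[
  \Phi_r(t)=\sum_{i=1}^k\bigl((1-r)\,t_ie_i+r\,\gamma_i(t_i)\bigr)\mod\Z^k .
\]
Changing $t_i$ from $0$ to $1$ changes the sum by $e_i$, so $\Phi_r$ is a
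homotopy of self-maps of $\R^k/\Z^k$. It starts at the identity and ends at
$\Phi_1(t)=\overline J(Z(t))$. Thus $\Phi_1$ has degree one, and so it is onto.
\end{proof}

\subsection{Proof of the moduli theorem}

\begin{theorem}[Moduli theorem]
The maps $\overline\alpha$, $\overline J$ and $\overline\Lambda$ are
isomorphisms. Thus each gerbe with harmonic curvature is the Abel gerbe of a
cycle which is unique up to linear equivalence.
\end{theorem}

\begin{proof}
We have seen that all three maps are injective. By
Proposition~\ref{prop:inversion}, $\overline J$ is onto, and hence so is
$\overline\alpha=\overline\varphi^{-1}\circ\overline J$.

Let $h\in\Har_\D^{\ell+1}(X,\Z)$, and choose $Z\in Z_d(X)$ with $\PD[Z]=c(h)$. By
Theorem~\ref{thm:gerbe} and \eqref{eq:exact}, the gerbe $h-\Lambda_Z$ lies in
$\iota(\Pic^\ell(X))$. Since $\overline\alpha$ is onto, it equals
$\eps\,\iota(\alpha_\Gamma)$ for some chain $\Gamma$.
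Theorem~\ref{thm:formula} now gives $h=\Lambda_{Z+\partial\Gamma}$, so
$\overline\Lambda$ is onto.
\end{proof}

\begin{remark}
The family $Z(t)$ was defined without reference to the metric. Hence, for every
Riemannian metric on $X$, each cycle homologous to a given cycle $Z_0$ is
linearly equivalent to a member of the single family $Z_0+Z(t)$,
$t\in[0,1]^k$. Its number of parameters is the dimension of the Jacobi torus, as
in Jacobi's classical theorem.
\end{remark}

\end{document}
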